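\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Atomic integrands and Finsler areas]
{Atomic integrands are comparable to Finsler areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The atomic condition characterizes the anisotropic integrands for which
Allard's rectifiability theorem holds. We prove that every integrand on
$d$-planes in $\R^n$ which satisfies this condition agrees with the
Hausdorff area of a norm on $\R^n$, up to a factor depending only on $d$.
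Such integrands therefore form a precompact family modulo linear changes of
coordinates. For $2\leq d\leq n-2$ this is false for polyconvex integrands,
even for Euclidean norms on $\Lambda^d\R^n$. As an explicit case, we
determine all functions of the K\"ahler angle of a real $2$-plane in $\C^m$
which satisfy the atomic condition.
\end{abstract}
\maketitle

\section{Introduction}

Let $2\leq d<n$. By an {\em integrand} we mean a function $F$ on the cone of
simple $d$-vectors of $\R^n$ which is positive and of class $C^1$ away from
the origin and satisfies $F(cT)=|c|F(T)$ for $c\in\R$. We use the same letter
for a nonzero simple $d$-vector and for the plane that it spans, and linear
maps act on $d$-vectors by their exterior powers. The first variation of $F$
at $T$ defines an endomorphism $\pi_T$ of $\R^n$ by
\begin{equation}\label{first}
\frac{d}{dt}\Big|_{t=0}F(e^{tL}T)=F(T)\tr(\pi_TL),\qquad L\in{\rm End}(\R^n).
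\end{equation}
It is a projection onto $T$, and it is the orthogonal one when $F(T)=|T|$ is
the Euclidean area. For a probability measure $\mu$ on the Grassmannian of
unoriented $d$-planes, put
$$
\Pi(\mu)=\int F(T)\,\pi_T\,d\mu(T),
$$
where $F$ is evaluated on unit $d$-vectors. Following De Philippis, De Rosa
and Ghiraldin \cite{DDG}, one says that $F$ satisfies the {\em atomic
condition} if $\rank\Pi(\mu)\geq d$ for every $\mu$, with equality only when
$\mu$ is a Dirac mass. (The matrix used in \cite{DDG} is the transpose of
$\Pi(\mu)$.) We then call $F$ {\em atomic}.

By Theorem 1.2 of \cite{DDG}, $F$ is atomic if and only if the analogue of
Allard's rectifiability theorem \cite{A} holds for $F$: every $d$-varifold
whose first variation with respect to $F$ is a Radon measure is rectifiable
on the set where its lower density is positive. In codimension one the atomic
condition is equivalent to strict convexity \cite{DDG}. To describe the
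atomic integrands in higher codimension has been an open problem since that
paper (see \cite{DT}, \cite{D}).

It is known that an atomic integrand is strictly elliptic in the sense of
Almgren (\cite{DK}) and strictly polyconvex (\cite{DLY}). Jakimiuk,
Kolasi\'nski and Le\'sniak \cite{JKL} showed that strict polyconvexity is not
sufficient when $n-d\geq3$. On the side of examples, De Rosa and Tione
\cite{DT} proved that all integrands in a $C^2$ neighborhood of the area are
atomic. De Rosa, Firester and Tsiamis \cite{DFT} gave the first examples
which are not close to the area, among them the $\ell^q$ norms of the
Pl\"ucker coordinates for $q$ in an interval ending at $2$.

These results leave open how far from the area an atomic integrand can be.
The question has to be asked modulo $GL(n,\R)$, which preserves the atomic
condition. Strict polyconvexity puts no bound on this distance when
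$2\leq d\leq n-2$. We prove that the atomic condition does. For a norm
$\|\cdot\|$ on $\R^n$, let
$$
{\mathcal A}_{\|\cdot\|}(v_1\wedge\cdots\wedge v_d)=
\frac{{\mathcal L}^d\{t\in\R^d: |t|\leq1\}}
{{\mathcal L}^d\{t\in\R^d:\|t_1v_1+\cdots+t_dv_d\|\leq1\}}
$$
be the density of its $d$-dimensional Hausdorff measure.

\begin{theorem}\label{main}
There is a constant $C(d)$, independent of $n$, with the following property.
For every atomic integrand $F$ on $d$-planes in $\R^n$ there is a norm on
$\R^n$ such that
$$
{\mathcal A}_{\|\cdot\|}\leq F\leq C(d)\,{\mathcal A}_{\|\cdot\|}.
$$
\end{theorem}

The first consequence is a compactness theorem.

\begin{corollary}\label{compact}
Let $F$ be atomic and $D=C(d)n^{d/2}$. After a linear change of coordinates,
$$
|T|\leq F(T)\leq D|T|,\qquad |F(S)-F(T)|\leq D|S-T|
$$
for all simple $d$-vectors $S,T$. In particular, every sequence of atomic
integrands has a subsequence which, after linear changes of coordinates,
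converges uniformly on the Grassmannian to a positive function.
\end{corollary}

The second one says that the gap between polyconvexity and the atomic
condition is unbounded, in every dimension and codimension greater than one.

\begin{corollary}\label{gap}
Let $2\leq d\leq n-2$ and $K\geq1$. There is a Euclidean norm $E$ on
$\Lambda^d\R^n$ such that no atomic integrand satisfies $E\leq F\leq KE$ on
simple $d$-vectors.
\end{corollary}

Theorem \ref{main} is a necessary condition, and we do not obtain a pointwise
characterization of general atomic integrands. We do obtain one in the
presence of unitary symmetry. Let $\omega$ be the K\"ahler form of $\C^m$.
The K\"ahler angle $\alpha\in[0,\pi]$ of an oriented real $2$-plane $T$ is
given by $\omega(T)=|T|\cos\alpha$ (\cite{CW}). The $U(m)$-invariant
integrands have the form
\begin{equation}\label{kahler}
F(T)=\phi(\alpha)|T|,\qquad \phi(\pi-\alpha)=\phi(\alpha).
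\end{equation}
Extend $\phi$ to an even $2\pi$-periodic function, and define $N$ on $\R^2$ by
$$
N(r\cos\vartheta,r\sin\vartheta)=r\sqrt{\phi(2\vartheta)},\qquad r\geq0.
$$

\begin{theorem}\label{angle}
Let $m\geq2$. The integrand (\ref{kahler}) is atomic if and only if $N$ is a
norm on $\R^2$ with strictly convex unit ball.
\end{theorem}

When $\phi$ is $C^2$, this means that $\phi^2+2\phi\phi''-(\phi')^2$ is
nonnegative and does not vanish identically on any interval. In this class
the optimal constant can be computed.

\begin{corollary}\label{sharp}
Let $m\geq2$.

(1) If (\ref{kahler}) is atomic, then $\max\phi<2\min\phi$, and the constant
$2$ is optimal.

(2) For $\tau>-1$, the integrand $(|T|^2+\tau\,\omega(T)^2)^{1/2}$ is atomic
if and only if $-\frac12\leq\tau\leq1$.
\end{corollary}

Theorem \ref{main} rests on a topological argument in $\R^4$. An atomic
integrand is calibrated at each plane by a simple covector which depends
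continuously on the plane. This gives a continuous map between two quadric
cones, defined by a quadratic form and by its inverse. The Borsuk--Ulam
theorem and a degree argument show that such a map can exist only if the
eigenvalues of the form have comparable absolute values.

The calibrations are constructed in Section 2. Section 3 treats $2$-planes in
$\R^4$. In Section 4 we pass to all dimensions and prove Theorem \ref{main}
with its two corollaries. Section 5 is devoted to the integrands depending on
the K\"ahler angle.

\section{The First Variation and Simple Calibrations}

Take $L=v\otimes\lambda$ in (\ref{first}), with $v\in\R^n$ and
$\lambda\in(\R^n)^*$. Then $\tr(\pi_TL)=\lambda(\pi_Tv)$. This number
vanishes if $\lambda|_T=0$, and by homogeneity it equals $\lambda(v)$ if
$v\in T$. So $\pi_T$ is indeed a projection onto $T$. It depends continuously
on $T$, because $F$ is $C^1$. Define a $d$-covector $\xi_T$ by
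$$
\pi_TS=\frac{\xi_T(S)}{F(T)}\,T,\qquad S\in\Lambda^d\R^n.
$$
Then $\xi_T$ is simple and continuous in $T\neq0$, and
\begin{equation}\label{xi}
\xi_{-T}=-\xi_T,\qquad \xi_T(T)=F(T),\qquad |\xi_T(S)|=F(\pi_TS).
\end{equation}

We need the following preparatory fact. It says that $F$ is totally convex in
the terminology of Busemann, Ewald and Shephard \cite{BES}.

\begin{proposition}\label{total}
If $F$ is atomic, then for all simple $d$-vectors $S$ and $T\neq0$,
\begin{equation}\label{cal}
|\xi_T(S)|\leq F(S).
\end{equation}
\end{proposition}

\textbf{Proof:} Fix $T$. Among the subspaces $V\supset T$ which admit a
projection $p:\R^n\to V$ with $F(pS)\leq F(S)$ for all simple $S$, choose one
of least dimension.

Let $S\subset V$ be a $d$-plane and $v\in\ker p$. For every covector
$\lambda$ we have $p(I+t\,v\otimes\lambda)S=S$. Hence
$F((I+t\,v\otimes\lambda)S)$ has a minimum at $t=0$, and $\lambda(\pi_Sv)=0$.
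Thus
\begin{equation}\label{pip}
\pi_S=\pi_S\,p\qquad\mbox{for } S\subset V.
\end{equation}
If $V=T$, this gives $\pi_T=p$, and (\ref{cal}) follows from (\ref{xi}).

Suppose that $V\neq T$. Let ${\mathcal L}$ be the space of endomorphisms of
$V$ which vanish on $T$. For a $d$-plane $S\subset V$, represented by a unit
$d$-vector, define $\Psi(S)\in{\mathcal L}^*$ by
$$
\Psi(S)(L)=F(S)\tr(\pi_SLp).
$$
Note that $\Psi(T)=0$. Let $\mu$ be a probability measure on the $d$-planes
in $V$ with $\int\Psi\,d\mu=0$. Then $\Pi(\mu)$ maps $V$ into $T$, and by
(\ref{pip}) it maps all of $\R^n$ into $T$. The atomic condition forces
$\mu=\delta_T$.

It follows that $\Psi(S)\neq0$ for $S\neq T$. It also follows that $0$ is not
in the relative interior of the convex hull of the image of $\Psi$. Otherwise
$-\varepsilon\Psi(S)$ would lie in this hull for small $\varepsilon>0$, and
we would get a measure $\mu$ as above with an atom at $S\neq T$. Therefore
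there is $W\in{\mathcal L}$ such that the function $S\mapsto\Psi(S)(W)$ is
nonnegative and not identically zero. By (\ref{first}),
$$
t\mapsto F(e^{-tW}S)\quad\mbox{is nonincreasing for every } S\subset V.
$$

Apply this to $S=Z\wedge v$, with $Z\in\Lambda^{d-1}T$ and $v\in V$. Since
$e^{-tW}$ fixes $T$ pointwise, $Z\wedge e^{-tW}v$ is bounded for $t\geq0$.
The hyperplanes of $T$ have zero intersection, so $e^{-tW}v$ is bounded.
Hence $V=V_0\oplus V_1$, where $e^{-tW}\to0$ on $V_1$ and the restriction of
$W$ to $V_0\supset T$ is semisimple with purely imaginary eigenvalues. Along
a sequence $t_k\to\infty$, the maps $e^{-t_kW}$ converge to the projection
$p'$ onto $V_0$ along $V_1$. Then $F(p'pS)\leq F(S)$ for all simple $S$, and
the minimality of $V$ gives $V_0=V$. So $e^{-t_kW}\to I$, and each of the
monotone functions $F(e^{-tW}S)$ is constant for $t\geq0$. This means that
$\Psi(S)(W)=0$ for all $S$, a contradiction. \hfill Q.E.D.

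\vspace{.1in}

By (\ref{xi}) and (\ref{cal}),
\begin{equation}\label{sup}
F(S)=\sup_T|\xi_T(S)|.
\end{equation}
In particular, $F(S_1+S_2)\leq F(S_1)+F(S_2)$ whenever all three $d$-vectors
are simple.

\section{Two-Planes in $\R^4$}

For an inner product $g$ on a vector space, we write $|\cdot|_g$ for the
induced norms on vectors and multivectors.

\begin{theorem}\label{four}
Let $U$ be a real vector space of dimension four, and let $F$ be an integrand
on $2$-planes in $U$. Suppose that there is a continuous odd map
$w\mapsto\xi_w$ from nonzero simple $2$-vectors to simple $2$-covectors such
that $\xi_w(w)=F(w)$ and $|\xi_w(w')|\leq F(w')$ for all simple $w'$. Then
there is an inner product $g$ on $U$ with
$$
|w|_g\leq F(w)\leq C_0|w|_g,\qquad C_0=6912,
$$
for all simple $w$.
\end{theorem}

\textbf{Proof:} Let $\|\cdot\|$ be the norm on $\Lambda^2U$ whose unit ball
is the convex hull of the simple $w$ with $F(w)\leq1$. Every $\xi_w$ is at
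most $1$ on this ball, so $\|w\|=F(w)$ for simple $w$. By John's theorem
\cite{J}, there is a Euclidean norm on the six-dimensional space $\Lambda^2U$
with
$$
|x|\leq\|x\|\leq\sqrt6\,|x|.
$$
We use it to represent $\xi_x$ by a vector $y=y(x)\in\Lambda^2U$. Then
\begin{equation}\label{yx}
|y(x)|\leq\sqrt6,\qquad y(x)\cdot x\geq|x|.
\end{equation}

Fix a volume element of $U$, and let $q(x)=x\wedge x$. This quadratic form
has signature $(3,3)$. Choose orthonormal coordinates
$x=(u,v)\in\R^3\times\R^3$ in which
$$
q(x)=\sum_{i=1}^3a_iu_i^2-\sum_{i=1}^3b_iv_i^2,\qquad
0<a_1\leq a_2\leq a_3,\quad 0<b_1\leq b_2\leq b_3.
$$
A $2$-vector $x$ is simple if and only if $q(x)=0$. The wedge product on
$2$-covectors is the form dual to $q$. Hence the simplicity of $\xi_x$ says
that $y=(u',v')$ satisfies
\begin{equation}\label{dual}
q^*(y):=\sum_{i=1}^3\frac{(u_i')^2}{a_i}-\sum_{i=1}^3\frac{(v_i')^2}{b_i}=0.
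\end{equation}
Let $\mu_1\leq\cdots\leq\mu_6$ be the numbers $a_i,b_i$ in increasing order.
We will show that $\mu_6\leq24^5\mu_1$.

\vspace{.1in}

{\em Step 1: $b_3\leq24a_3$ and $a_3\leq24b_3$.} For $\theta\in S^2$, let
$x(\theta)$ be the unit vector in the direction of
$$
\Big(\frac{\theta_1}{\sqrt{a_1}},\frac{\theta_2}{\sqrt{a_2}},
\frac{\theta_3}{\sqrt{a_3}},\frac{\theta_1}{\sqrt{b_1}},
\frac{\theta_2}{\sqrt{b_2}},\frac{\theta_3}{\sqrt{b_3}}\Big).
$$
It is simple, and $\theta\mapsto y(x(\theta))$ is continuous and odd. By the
Borsuk--Ulam theorem, $v_1'=v_2'=0$ for some $\theta$. At this point,
(\ref{dual}) gives $|u'|^2\leq a_3(v_3')^2/b_3\leq6a_3/b_3$, and $q(x)=0$
gives $v_3^2\leq a_3/b_3$. By (\ref{yx}),
$$
1\leq u'\cdot u+v_3'v_3\leq2\sqrt{6a_3/b_3}.
$$
This is the first inequality. The second one follows by exchanging $u$ and
$v$.

\vspace{.1in}

{\em Step 2: if $\mu_i<\min(a_3,b_3)$, then $\mu_{i+1}\leq24\mu_i$.} Suppose
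that $\mu_{i+1}>24\mu_i$. Let $E_0$ be the sum of the eigenspaces of $q$ whose
eigenvalues have absolute value at most $\mu_i$, and let $E_1=E_0^\perp$.
Then $E_1$ contains unit eigenvectors $e$ and $f$ with eigenvalues $a_3$ and
$-b_3$. For a unit vector $x_0\in E_0$, put
$$
x_1=\sqrt{q(x_0)/b_3}\;f\quad\mbox{if } q(x_0)\geq0,\qquad
x_1=\sqrt{-q(x_0)/a_3}\;e\quad\mbox{if } q(x_0)\leq0.
$$
The $2$-vector $x_0+x_1$ is simple and depends continuously on $x_0$, and
$$|x_1|^2\leq\mu_i/\mu_{i+1}<1/24.$$
Write $y(x_0+x_1)=y_0+y_1$ with $y_j\in E_j$. By (\ref{yx}),
$$
y_0\cdot x_0\geq1-\sqrt6\,|x_1|>\frac12.
$$
So $x_0\mapsto y_0/|y_0|$ is a self-map of the unit sphere of $E_0$ which is
homotopic to the identity, and it is surjective. Choose $x_0$ for which $y_0$
is an eigenvector of $q$. Since $|y_0|>1/2$, equation (\ref{dual}) gives
$$
\frac1{4\mu_i}<|q^*(y_0)|=|q^*(y_1)|\leq\frac6{\mu_{i+1}},
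$$
which contradicts our assumption.

\vspace{.1in}

Since $\min(a_3,b_3)\leq\mu_5$, Step 2 gives $\min(a_3,b_3)\leq24^4\mu_1$.
Step 1 then gives $\mu_6\leq24^5\mu_1$.

The subspaces $\{v=0\}$ and $\{u=0\}$ are $q$-orthogonal, and $q$ is positive
on the first and negative on the second. Every such splitting of $\Lambda^2U$
is the splitting into self-dual and anti-self-dual parts for some inner
product $g$ on $U$ (\cite{DKr}, Section 1.1). Scale $g$ so that the chosen
volume element has length one. Then
$$
|x|_g^2=\sum_{i=1}^3a_iu_i^2+\sum_{i=1}^3b_iv_i^2 .
$$
For simple $w\neq0$, the quotient $F(w)/|w|_g$ therefore lies between
$\mu_6^{-1/2}$ and $\sqrt6\,\mu_1^{-1/2}$. The ratio of these bounds is at
most $\sqrt6\cdot24^{5/2}=6912$, and it remains to rescale $g$.
\hfill Q.E.D.

\vspace{.1in}

We apply this to the four-dimensional sections of a general integrand.

\begin{corollary}\label{section}
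Let $F$ be an atomic integrand on $d$-planes in $\R^n$. Let $Z\neq0$ be a
simple $(d-2)$-vector (a scalar if $d=2$), and let $U$ be a four-dimensional
subspace with $U\cap Z=0$. Then there is an inner product $g$ on $U$ such that
$$
|w|_g\leq F(Z\wedge w)\leq C_0|w|_g
$$
for all simple $w\in\Lambda^2U$.
\end{corollary}

\textbf{Proof:} Contractions by vectors and restrictions to subspaces take
simple covectors to simple covectors. By (\ref{xi}) and (\ref{cal}), the
forms $\xi_{Z\wedge w}(Z\wedge\,\cdot\,)$ on $U$ satisfy the hypotheses of
Theorem \ref{four} for the integrand $w\mapsto F(Z\wedge w)$. \hfill Q.E.D.

\begin{remark}
The continuity of the calibrations is essential. The non-smooth function
$$\max\{|dx^1\wedge dx^2(w)|,\ |dx^3\wedge dx^4(w)|,\ \varepsilon|w|\}$$
is a supremum of simple covectors. By the proof of Corollary \ref{gap} below,
its distance from the Euclidean areas is unbounded as $\varepsilon\to0$.
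\end{remark}

\section{Arbitrary Dimension and Codimension}

The inner products given by Corollary \ref{section} depend on the section. We
will compare them with a single norm. The next lemma is the inductive step.

\begin{lemma}\label{metrics}
Let $|\cdot|$ and $|\cdot|_g$ be two Euclidean norms on a four-dimensional
space $U$, and let $X\subset U$ be a $2$-plane. Suppose that
$$
K^{-1}|u\wedge v|\leq|u\wedge v|_g\leq K|u\wedge v|
\qquad\mbox{for all } u\in X,\ v\in U.
$$
Then $K_1^{-1}|\cdot|\leq|\cdot|_g\leq K_1|\cdot|$ on $U$, where $K_1$
depends only on $K$.
\end{lemma}

\textbf{Proof:} In this proof the constants implied by $\asymp$, $\lesssim$
and $\gtrsim$ depend only on $K$, and unit vectors refer to $|\cdot|$. Let
$\Delta$ be the ratio of the volume form of $g$ to that of $|\cdot|$. For a
unit vector $u\in X$, the two quotient norms of $v$ in $U/\R u$ are
$|u\wedge v|$ and $|u\wedge v|_g/|u|_g$. The quotient has dimension three, so
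$\Delta\asymp|u|_g\cdot|u|_g^{-3}$. Thus $|u|_g\asymp s:=\Delta^{-1/2}$ for
all unit $u\in X$.

Let $v\in U$ be a unit vector. A unit vector $u\in X$ orthogonal to $v$ gives
$s|v|_g\gtrsim|u\wedge v|_g\gtrsim1$. A unit vector $u\in X$ which is
$g$-orthogonal to $v$ gives $s|v|_g\asymp|u\wedge v|_g\lesssim1$. Hence
$|v|_g\asymp1/s$. Taking $v\in X$, we get $s\asymp1$. \hfill Q.E.D.

\vspace{.1in}

\textbf{Proof of Theorem \ref{main}:} Here the constants implied by $\asymp$
depend only on $d$. Fix $T_0$ with $F(T_0)=1$, and let $Y=\ker\pi_{T_0}$, so
that $\R^n=T_0\oplus Y$. For $P\in\Lambda^{d-1}T_0$ and $y\in Y$, put
$$
b(P,y)=F(P\wedge y).
$$
Every such $P$ is simple. By (\ref{sup}), $b$ is a norm in each variable when
the other one is fixed and nonzero.

\vspace{.1in}

{\em Step 1: the function $b$ is comparable to a product.} We claim that
\begin{equation}\label{cross}
b(P_1,y_1)\,b(P_2,y_2)\leq C_0^4\,b(P_1,y_2)\,b(P_2,y_1).
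\end{equation}
If $P_1,P_2$ or $y_1,y_2$ are linearly dependent, the two products are equal.
Otherwise write $P_i=Z\wedge x_i$, with $Z$ a simple $(d-2)$-vector in $T_0$
and $x_i\in T_0$. Let $X={\rm span}(x_1,x_2)$ and
$U=X\oplus{\rm span}(y_1,y_2)$, and take $g$ from Corollary \ref{section}.

Let $x\in X$ and $y\in U\cap Y$ be $g$-unit vectors, and complete $x$ to a
$g$-orthonormal basis $x,x'$ of $X$. For $t\in\R$, the projection $\pi_{T_0}$
takes $Z\wedge(x-ty)\wedge x'$ to $Z\wedge x\wedge x'$. By (\ref{xi}) and
(\ref{cal}),
$$
1\leq F(Z\wedge x\wedge x')\leq F(Z\wedge(x-ty)\wedge x')\leq C_0|x-ty|_g.
$$
Minimizing over $t$ gives $|x\wedge y|_g\geq1/C_0$. By homogeneity,
$$
C_0^{-1}|x_i|_g|y_j|_g\leq b(P_i,y_j)\leq C_0|x_i|_g|y_j|_g,
$$
and (\ref{cross}) follows.

\vspace{.1in}

{\em Step 2: the norm.} Choose $P_*,y_*$ with $b(P_*,y_*)=1$. By
(\ref{cross}), we have $b(P,y)\asymp b(P,y_*)\,b(P_*,y)$. By John's theorem,
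the norm $b(\cdot,y_*)$ on the $d$-dimensional space $\Lambda^{d-1}T_0$ is
comparable to a Euclidean norm. Since $\Lambda^{d-1}T_0\cong T_0^*$, this
Euclidean norm is a constant multiple of the one induced by an inner product
on $T_0$, which we scale so that $|T_0|=1$. Let $\|\cdot\|_Y$ be the same
constant multiple of $b(P_*,\cdot)$. Then
\begin{equation}\label{product}
F(P\wedge y)\asymp|P|\,\|y\|_Y,\qquad P\in\Lambda^{d-1}T_0,\ y\in Y.
\end{equation}
We define
$$
\|x+y\|=\big(|x|^2+\|y\|_Y^2\big)^{1/2},\qquad x\in T_0,\ y\in Y.
$$

\vspace{.1in}

{\em Step 3: the comparison.} Let $T$ be any $d$-plane, and put $V=T_0+T$.
Then $V=T_0\oplus(V\cap Y)$ and $\dim(V\cap Y)\leq d$. By John's theorem, the
inner product of $T_0$ extends to $V$ in such a way that $V\cap Y$ is
orthogonal to $T_0$ and $|\cdot|\asymp\|\cdot\|$ on $V$. Hence
${\mathcal A}_{\|\cdot\|}(T)\asymp|T|$. It suffices to prove that
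\begin{equation}\label{goal}
F(S)\asymp|S|\qquad\mbox{for all $d$-planes } S\subset V.
\end{equation}
We use induction on $j=d-\dim(S\cap T_0)$. There are at most $d$ steps, so
the constants may grow at each step.

If $j\leq1$, write $S=P\wedge(x+y)$, where $P\in\Lambda^{d-1}T_0$ has length
one, $x\in T_0$ is orthogonal to $P$, and $y\in V\cap Y$. Then
$|S|^2=|x|^2+|y|^2$ and $F(P\wedge x)=|x|$. From (\ref{cal}) and (\ref{sup})
we get
$$
\max\{|x|,\ F(P\wedge y)-|x|\}\leq F(S)\leq|x|+F(P\wedge y).
$$
Together with (\ref{product}), this proves (\ref{goal}) for $S$.

Let $j\geq2$. Using the principal angles between $S$ and $T_0$, we find an
orthonormal basis $e_1,\dots,e_d$ of $T_0$ and orthonormal vectors
$f_1,\dots,f_j\in V\cap Y$ such that $S$ has the orthonormal basis
$$
s_i=\cos\theta_i\,e_i+\sin\theta_i\,f_i\quad(i\leq j),\qquad
s_i=e_i\quad(i>j).
$$
Put $Z=s_3\wedge\cdots\wedge s_d$, $X={\rm span}(e_1,e_2)$ and
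$U={\rm span}(e_1,e_2,f_1,f_2)$. The space $U$ is orthogonal to $Z$. Take $g$
from Corollary \ref{section}. If $u\in X$ and $v\in U$ are independent, the
plane $Z\wedge u\wedge v$ contains $u,e_{j+1},\dots,e_d$, so the induction
hypothesis applies to it. Thus
$$
|u\wedge v|_g\asymp F(Z\wedge u\wedge v)\asymp|u\wedge v|.
$$
By Lemma \ref{metrics}, $|\cdot|_g\asymp|\cdot|$ on $U$. Therefore
$F(Z\wedge s_1\wedge s_2)\asymp|s_1\wedge s_2|_g\asymp1$, which is
(\ref{goal}) for $S$.

We have shown that $F\asymp{\mathcal A}_{\|\cdot\|}$. Rescaling the norm
finishes the proof. \hfill Q.E.D.

\vspace{.1in}

\textbf{Proof of Corollary \ref{compact}:} By John's theorem we may choose
coordinates in which $|x|\leq\|x\|\leq\sqrt n\,|x|$. Then
$|T|\leq{\mathcal A}_{\|\cdot\|}(T)\leq n^{d/2}|T|$, and the first assertion
follows from Theorem \ref{main}. The Euclidean norm of a simple covector is
attained on a unit simple $d$-vector, so (\ref{cal}) gives $|\xi_T|\leq D$.
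The Lipschitz bound now follows from (\ref{sup}), and the last assertion from
the Arzel\`a--Ascoli theorem. \hfill Q.E.D.

\vspace{.1in}

\textbf{Proof of Corollary \ref{gap}:} Let $e_1,\dots,e_n$ be the standard
basis, and put $Z=e_5\wedge\cdots\wedge e_{d+2}$ and
$U={\rm span}(e_1,\dots,e_4)$. Let $g$ be an inner product on $U$. For
$g$-unit vectors $a,b$, the number $\sqrt2\,|a\wedge b|_g$ is the
Hilbert--Schmidt distance between the orthogonal projections onto $\R a$ and
$\R b$. So Ptolemy's inequality and homogeneity give
$$
|e_1\wedge e_2|_g|e_3\wedge e_4|_g\leq
|e_1\wedge e_3|_g|e_2\wedge e_4|_g+|e_1\wedge e_4|_g|e_2\wedge e_3|_g.
$$
Write $F_{ij}=F(Z\wedge e_i\wedge e_j)$. By Corollary \ref{section}, every
atomic integrand satisfies
$$
F_{12}F_{34}\leq C_0^2\,(F_{13}F_{24}+F_{14}F_{23}).
$$
Define $E$ by declaring the standard basis of $\Lambda^d\R^n$ orthogonal,
with $Z\wedge e_1\wedge e_2$ and $Z\wedge e_3\wedge e_4$ of length $1$ and all
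other elements of length $\varepsilon$. If $F$ is atomic and
$E\leq F\leq KE$, then $1\leq2C_0^2K^2\varepsilon^2$. This fails for small
$\varepsilon$. \hfill Q.E.D.

\section{Integrands Depending on the K\"ahler Angle}

In this section $d=2$, $F$ is given by (\ref{kahler}), and
$\langle\cdot,\cdot\rangle$ is the Hermitian product of $\C^m$, linear in the
first variable. Traces and determinants are taken over $\R$.

Every real linear map $\iota:\C\to\C^m$ has the form $\iota(z)=zP+\bar zQ$,
and it is conformal exactly when $\langle P,Q\rangle=0$. So every nonzero
simple $2$-vector can be written as $T=\iota(1)\wedge\iota(i)$ with
\begin{equation}\label{iota}
\iota(z)=a\,z\,p+b\,\bar z\,q,
\end{equation}
where $p,q$ are Hermitian orthonormal and $a,b$ are real. We may take
$a,b\geq0$. We have $|T|=a^2+b^2$ and $\omega(T)=a^2-b^2$, and hence
$$
F(T)=N(a,b)^2.
$$
The function $N$ is $C^1$ away from the origin. It is invariant under the
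sign changes of $a$ and $b$ and under their exchange.

\begin{lemma}\label{proj}
Let $T$ be given by (\ref{iota}) with $N(a,b)=1$, and let $(A,B)$ be the
gradient of $N$ at $(a,b)$. Then $\pi_T=\iota\circ\eta$, where
$$
\eta(w)=A\langle w,p\rangle+B\overline{\langle w,q\rangle}.
$$
\end{lemma}

\textbf{Proof:} Let $G(P,Q)$ be the value of $F$ on the $2$-vector determined
by $z\mapsto zP+\bar zQ$. Let $U_\theta$ be the unitary map which multiplies
$p$ by $e^{-i\theta}$, multiplies $q$ by $e^{i\theta}$, and fixes their
orthogonal complement. The isometries
$(P,Q)\mapsto(e^{i\theta}U_\theta P,e^{-i\theta}U_\theta Q)$ preserve $G$,
and their common fixed space is $\C p\times\C q$. So the gradient of $G$ at
$(ap,bq)$ lies in this space. On it we have
$G(\zeta p,\zeta'q)=N(|\zeta|,|\zeta'|)^2$. Therefore, at $(ap,bq)$,
$$
dG(\dot P,\dot Q)=2\Rea\big(A\langle\dot P,p\rangle+B\langle\dot Q,q\rangle\big).
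$$
If $L\iota(z)=z\dot P+\bar z\dot Q$, the right hand side equals
$\tr(\eta L\iota)=\tr(\iota\eta L)$. Comparing with (\ref{first}) proves the
lemma. \hfill Q.E.D.

\vspace{.1in}

Let $S$ be a second plane, with data $a',b',p',q',\iota'$. Then
$\eta\iota'(z)=\lambda z+\kappa\bar z$, where
\begin{equation}\label{lk}
\lambda=Aa'\langle p',p\rangle+Bb'\overline{\langle q',q\rangle},\qquad
\kappa=Ab'\langle q',p\rangle+Ba'\overline{\langle p',q\rangle}.
\end{equation}

\vspace{.1in}

\textbf{Proof of Theorem \ref{angle}:} Suppose first that $F$ is atomic. Take
$p'=p$, $q'=q$ and any $(a',b')\neq0$. Then $\kappa=0$ and
$F(\pi_TS)=|\det(\eta\iota')|=(Aa'+Bb')^2$. By Proposition \ref{total},
$$
|Aa'+Bb'|\leq N(a',b').
$$
So $N$ is the supremum of its tangent linear functions, and it is a norm.

Suppose that its unit circle contains a segment. Choose two distinct interior
points of the segment in the same open quadrant. With the same $p,q$, they
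give two distinct planes $T,S$ with the same $\eta$. Then $\pi_T$ and $\pi_S$
have the same kernel, and $\Pi(\frac12\delta_T+\frac12\delta_S)$ has rank at
most two. This contradicts the atomic condition.

\vspace{.1in}

Conversely, let $N$ be a norm with strictly convex unit ball. We claim that
\begin{equation}\label{sac}
\tr(\pi_T\pi_S)<2\qquad\mbox{for distinct unoriented planes } T,S.
\end{equation}
This is the scalar atomic condition of De Rosa and Tione, and it implies the
atomic condition (\cite{DT}, Proposition 3.5). Indeed, if the image of
$\Pi(\mu)$ lies in a $2$-plane $S$, then
$$
0=\tr\big((I-\pi_S)\Pi(\mu)\big)=\int F(T)\big(2-\tr(\pi_S\pi_T)\big)\,d\mu(T),
$$
and so $\mu=\delta_S$.

To prove (\ref{sac}), take $a,b,a',b'\geq0$ with $N(a,b)=N(a',b')=1$. The
symmetries and the strict convexity of the unit ball give $A,B\geq0$, with
$A>0$ if $a>0$ and $B>0$ if $b>0$. They also give
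\begin{equation}\label{support}
Aa'+Bb'\leq1,\qquad Ab'+Ba'\leq1,
\end{equation}
with equality exactly when $(a',b')=(a,b)$ and $(b',a')=(a,b)$ respectively.
Let $t=\max\{|\langle p',p\rangle|^2,|\langle q',q\rangle|^2\}$. Bessel's
inequality, applied to both orthonormal pairs, shows that
$|\langle q',p\rangle|^2\leq1-t$ and $|\langle p',q\rangle|^2\leq1-t$. By
(\ref{lk}) and (\ref{support}),
\begin{equation}\label{bound}
|\lambda|\leq\sqrt t,\qquad|\kappa|\leq\sqrt{1-t}.
\end{equation}
Exchanging $T$ and $S$, we get $\eta'\iota(z)=\lambda'z+\kappa'\bar z$ with
$|\lambda'|^2+|\kappa'|^2\leq1$. Thus
$$
\tr(\pi_T\pi_S)=\tr(\eta\iota'\eta'\iota)
=2\Rea(\lambda\lambda'+\kappa\overline{\kappa'})\leq2.
$$

Suppose that equality holds. Then both inequalities in (\ref{bound}) are
equalities. If $t>0$, then $(a',b')=(a,b)$, and (\ref{lk}) writes $\lambda$ as
a convex combination, with weights $Aa$ and $Bb$, of two numbers of modulus
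at most $|\lambda|$. Hence
$$
a'\langle p',p\rangle=a\lambda,\qquad b'\langle q',q\rangle=b\bar\lambda.
$$
These identities are trivial if $t=0$. In the same way, if $t<1$, then
$(b',a')=(a,b)$ and
$$
b'\langle q',p\rangle=a\kappa,\qquad a'\langle p',q\rangle=b\bar\kappa,
$$
and these identities are trivial if $t=1$. The four identities say that the
orthogonal projection of $\iota'(z)$ onto $\C p+\C q$ is
$\iota(\lambda z+\kappa\bar z)$. This projected map has squared
Hilbert--Schmidt norm
$$
2(a^2+b^2)(|\lambda|^2+|\kappa|^2)=2\big((a')^2+(b')^2\big),
$$
the same as $\iota'$. So $\iota'(z)=\iota(\lambda z+\kappa\bar z)$, and $S$
and $T$ are the same plane. This proves (\ref{sac}). \hfill Q.E.D.

\vspace{.1in}

\textbf{Proof of Corollary \ref{sharp}:} (1) The rotation $\rho$ of $\R^2$ by
a right angle preserves $N$. If $x,y$ are Euclidean unit vectors, write
$y=\cos s\,x+\sin s\,\rho x$. Then
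$$
N(y)\leq(|\cos s|+|\sin s|)N(x)\leq\sqrt2\,N(x).
$$
By strict convexity the two inequalities cannot both be equalities. Hence
$\max\phi<2\min\phi$. For $r\geq2$, the $\ell^r$ norm on $\R^2$ corresponds to
$$
\phi=\Big(\Big(\frac{1+\cos\alpha}2\Big)^{r/2}
+\Big(\frac{1-\cos\alpha}2\Big)^{r/2}\Big)^{2/r},
$$
which is a $C^1$ function of $\cos\alpha$. This integrand is atomic by
Theorem \ref{angle}, and $\phi(0)/\phi(\pi/2)=2^{1-2/r}$ tends to $2$ as
$r\to\infty$.

(2) In this case $N^4=(1+\tau)h$, where
$$
h=a^4+b^4+2c\,a^2b^2,\qquad c=\frac{1-\tau}{1+\tau}>-1.
$$
The function $N$ is convex if and only if $h$ is. The Hessian determinant of
$h$ is
$$
48\big(c\,(a^2-b^2)^2+(3-c)(1+c)\,a^2b^2\big).
$$
It is nonnegative everywhere exactly when $0\leq c\leq3$, and then the
diagonal entries of the Hessian are nonnegative too. The bounded algebraic
curve $\{h=1\}$ contains no segment. So the integrand is atomic if and only
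if $0\leq c\leq3$, that is, $-\frac12\leq\tau\leq1$. \hfill Q.E.D.

\end{document}
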